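# Strongly self-absorbing actions and the genuine units of equivariant K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For certain product actions of finite cyclic groups on UHF algebras $D$, Bianchi and Pennig identified $\operatorname{Aut}(D\otimes\mathbb K)$ with the positive units of equivariant $K$-theory, as naive $G$-spectra. We prove this for every faithful strongly self-absorbing action of every finite group, and we show that faithfulness is necessary. We also prove it for saturated $\mathcal Z$-stable strongly self-absorbing actions of compact Lie groups. For finite groups we then obtain an equivalence of genuine $G$-spectra. This requires enlarging $D$ by its tensor inductions. For product actions we determine exactly when the enlargement changes nothing, and we give examples in which the Bianchi–Pennig spectrum has no genuine refinement at all.

## 1. Introduction

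Let $G$ be a compact Lie group, possibly finite. Subgroups are always closed. A unital separable $G$-$C^*$-algebra $(D,\gamma)$ is *strongly self-absorbing* [Sz1] if there are an equivariant isomorphism $\varphi\colon D\to D\otimes D$ and invariant unitaries $v_m\in D\otimes D$ with $\operatorname{Ad}v_m\circ\varphi\to \mathrm{id}\otimes 1$ pointwise. Throughout, $D\ne\mathbb C$ is such an algebra. An example is $\operatorname{End}(V)^{\otimes\infty}$ for a unitary representation $V$ with $2\le\dim V<\infty$.

Let $\mathcal H=L^2(G)\otimes\ell^2$ and $\mathbb K=\mathbb K(\mathcal H)$, and let $e$ be the projection onto an invariant unit vector $\xi_0$. Put
$$A=D\otimes\mathbb K,\qquad q=1\otimes e .$$
The action is *saturated* if $q$ is full in $A^G$. It is *$\mathcal Z$-stable* if it is cocycle conjugate to its tensor product with the trivial action on the Jiang–Su algebra. A unit $x$ of the ring $K_0^H(D)=K_0(A^H)$ is *positive* if both $x$ and $x^{-1}$ are classes of projections.

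We study the map of naive $G$-spectra
$$\theta\colon aut(D\otimes\mathbb K)\to gl_1(KU^D)$$
constructed as in [DP2, BP] and recalled in §§5–7. We call $\theta$ an *equivalence onto the positive units* if, for all $H\le G$, it is bijective on $\pi_k^H$ for $k\geq1$ and maps $\pi_0^H$ bijectively onto the positive units. We then write $aut(D\otimes\mathbb K)\simeq gl_1(KU^D)_+$.

### Previously known results

* Dadarlat and Pennig [DP2] proved this equivalence for the trivial group.
* Evans and Pennig [EP] treated product actions of the circle on UHF algebras. They showed that the equivariant automorphism group is an infinite loop space and computed its homotopy groups.
* Bianchi and Pennig [BP, Theorem 1.1] proved the equivalence of naive spectra for $G=\mathbb Z/n$ and $D=\operatorname{End}(V)^{\otimes\infty}$ with $V$ projectively faithful.
* Kamikawa [Kam] showed that $\operatorname{Aut}_G(D\otimes\mathbb K(\ell^2))$ is an infinite loop space for compact $G$, under $K_1$-injectivity and cancellation hypotheses. For isometrically shift-absorbing actions on Kirchberg algebras, the same theorem gives its homotopy groups as $K_0^G(D)^\times$ and $K_k^G(D)$. That theorem does not identify the spectrum.

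To my knowledge, for nontrivial $G$ the spectrum has been identified only in the case of [BP], and no genuine delooping has been constructed.

### New results

**Theorem A.**

1. If $G$ is a compact Lie group and the action is saturated and $\mathcal Z$-stable, then $\theta$ is an equivalence onto the positive units.
2. If $G$ is finite, then $\theta$ is an equivalence onto the positive units if and only if the action is faithful.
3. If $G$ is a compact Lie group and $D=\operatorname{End}(V)^{\otimes\infty}$, then $\theta$ is an equivalence onto the positive units if and only if $G$ is finite and $V$ is projectively faithful.

No universal coefficient theorem is assumed.

Now let $G$ be finite. For a finite $G$-set $S$, let $G$ act on $D^{\otimes S}$ by permuting the factors and applying $\gamma$ in each of them. Put
$$L=\coprod_{K\le G}G/K,\qquad D^\sharp=D^{\otimes L}.$$
The orbit $G/G$ gives an embedding $D\subset D^\sharp$. In §7 we define connective **genuine** $G$-spectra $\mathbf{aut}(D\otimes\mathbb K)$ and $\mathbf{gl}_1(KU^D)$, and a map $\boldsymbol\theta$ between them. The second is the spectrum of units of $KU^D$, regarded as a commutative symmetric $G$-ring spectrum indexed on all finite $G$-sets.

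**Theorem B.** Let $G$ be finite. The action on $D$ need not be faithful.

1. The naive spectrum underlying $\mathbf{aut}(D\otimes\mathbb K)$ is $aut(D^\sharp\otimes\mathbb K)$. Its infinite loop $G$-space is $\operatorname{Aut}(D^\sharp\otimes\mathbb K)$.
2. The positive units form a sub-Mackey functor of $H\mapsto\pi_0^H\mathbf{gl}_1(KU^D)=K_0^H(D^\sharp)^\times$, and $\boldsymbol\theta$ induces an equivalence of genuine $G$-spectra
$$\mathbf{aut}(D\otimes\mathbb K)\simeq\mathbf{gl}_1(KU^D)_+ .$$
3. If $D$ is purely infinite, $\boldsymbol\theta$ is an equivalence. Otherwise its cofibre is the Eilenberg–Mac Lane spectrum of the constant Mackey functor $\mathbb Z/2$.
4. Suppose the action is faithful. The natural map $aut(D\otimes\mathbb K)\to\mathbf{aut}(D\otimes\mathbb K)$ is an equivalence of naive spectra if and only if $K_*^H(D)\to K_*^H(D^\sharp)$ is bijective for all $H\le G$. In that case $\theta$ underlies $\boldsymbol\theta$.

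Write $KU_G=KU^{\mathbb C}$ for equivariant complex $K$-theory.

**Corollary.** For every finite group $G$, the $G$-space $\operatorname{Aut}(\mathcal O_\infty^{\otimes G}\otimes\mathbb K)$ is the infinite loop space of $\mathbf{aut}(\mathcal O_\infty^{\otimes G}\otimes\mathbb K)$, and this genuine $G$-spectrum is equivalent to $\mathbf{gl}_1(KU_G)$.

The passage from $D$ to $D^\sharp$ cannot be avoided in general.

**Theorem C.** Let $G$ be finite and $D=\operatorname{End}(V)^{\otimes\infty}$, where $V$ is projectively faithful with character $\chi$ and dimension $d\ge2$. Divisibility refers to the ring of algebraic integers.

1. The conditions in Theorem B(4) hold if and only if $\chi(g^k)$ divides a power of $\chi(g)$ for every $g\in G$ and every divisor $k$ of the order of $g$.
2. Suppose some $g\in G$ has prime order $p\nmid d$, and $d$ divides no power of $\chi(g)$. Then $aut(D\otimes\mathbb K)$ is not the underlying naive spectrum of any genuine $G$-spectrum.

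For example, let $G=\mathbb Z/2$ with sign representation $\sigma$. The Bianchi–Pennig equivalence has a genuine refinement for $V=1+\sigma$ and for $V=3+\sigma$. It has none for $V=2+\sigma$.

The proofs follow the strategy of [DP1, DP2, EP, BP], which compares automorphisms with projections. We carry out this comparison for all tensor inductions $D^{\otimes S}$ at once. We make no claim about genuine deloopings when $\dim G>0$.

## 2. Preliminaries

Automorphism groups carry the point-norm topology and the conjugation action. Homomorphisms between algebras with actions are equivariant unless stated otherwise. We use the standard isomorphism $A^H\cong(D\rtimes H)\otimes\mathbb K(\ell^2)$ and the following results.

**(Q1)** [TW, W] The algebra $D$ is simple, nuclear and $\mathcal Z$-stable. It is either purely infinite, or stably finite with a unique tracial state. For separable algebras, $\mathcal Z$-stability passes to stabilisations and hereditary subalgebras.

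**(Q2)** Every action of a finite group on $D$ is $\mathcal Z$-stable. See [Sa, Sz3] for the stably finite case and [Sz2] for the purely infinite case. For any $\mathcal Z$-stable action, the algebras $D\rtimes H$, $A^H$ and $D^H$ are $\mathcal Z$-stable, by cocycle conjugacy and (Q1).

**(Q3)** [J], [Hua, Theorem 4.2] If $B$ is unital and $\mathcal Z$-stable, then $\pi_kU(B)\to K_1(C_0(\mathbb R^k)\otimes B)$ is bijective for all $k\ge0$. In particular $B$ is $K_1$-injective.

**(Q4)** [R, Cu] Let $B$ be unital, separable, simple, nuclear and $\mathcal Z$-stable. Nonzero projections in $B\otimes\mathbb K(\ell^2)$ with the same $K_0$-class are equivalent. If $B$ has no tracial state, every class is represented by a nonzero projection. Otherwise a nonzero class is represented by a projection exactly when it is strictly positive on all tracial states.

**(Q5)** [Ki] The crossed product of a simple $C^*$-algebra by a pointwise outer action of a finite group is simple.

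**(Q6)** Let $\widehat{\mathcal S}=C_0(\mathbb R)$, graded by parity, and let $\widehat{\mathbb K}$ be the compact operators on $\mathcal H\oplus\mathcal H$ with the standard grading. For a separable graded $H$-algebra $B$, the equivariant graded homomorphisms $\widehat{\mathcal S}\to B\hat\otimes\widehat{\mathbb K}$, up to homotopy, form the group $KK^H(\mathbb C,B)$, naturally in $B$. The functional calculus of an unbounded cycle represents the class of that cycle. See [Tr] and [DEKM, Proposition 3.1].

For a finite $H$-set $S$, let $\mathcal C_S=C_0(\mathbb R^S,\mathbb C\ell_S)$. The Bott map $\eta_S\colon\widehat{\mathcal S}\to\mathcal C_S$, $\eta_S(f)(v)=f(v)$, represents a $KK^H$-equivalence from $\mathbb C$ to $\mathcal C_S$ [Kas].

**(Q7)** [Sh, MMO] A $\Gamma$-$G$-space $F$ is *special* if, for every $H\le G$ and every finite $H$-set $N$, the Segal map $F(N_+)\to\operatorname{Map}(N,F(1_+))$ is a weak equivalence on $H$-fixed points. It is *naively special* if this holds for trivial $H$-sets. It is *grouplike* if all the monoids $\pi_0F(1_+)^H$ are groups.

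After cofibrant replacement, Segal's machine functorially turns a grouplike naively special $F$ into a connective naive $G$-spectrum with infinite loop space $F(1_+)$. If $G$ is finite and $F$ is special, the Segal–Shimakawa machine functorially refines this to a connective genuine $G$-spectrum.

**Lemma 2.1.** Let $H\le G$ and let $S$ be a nonempty finite $H$-set. Then $D^{\otimes S}$ is a strongly self-absorbing $H$-algebra, and $\mathcal H^{\otimes S}\cong L^2(H)\otimes\ell^2$. If $S$ has a free orbit, the action on $D^{\otimes S}$ is faithful.

*Proof.* The isomorphism $\varphi^{\otimes S}$ is equivariant and the unitaries $v_m^{\otimes S}$ are invariant. This gives the first claim. The representation $\mathcal H^{\otimes S}$ contains $\mathbb C[S]\otimes\xi_0^\perp$, so it contains every irreducible representation infinitely often. A non-scalar element placed in one factor of a free orbit is moved by every $h\ne1$. ∎

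So everything proved for $(G,D,A,q)$ applies to $(H,D^{\otimes S},A^{\otimes S},q^{\otimes S})$.

We will often use the maps
$$\pi_m=(\operatorname{Ad}v_m\circ\varphi)^{-1}\colon D\otimes D\to D,\qquad \iota_m(x)=\pi_m(1\otimes x).$$
They satisfy $\pi_m(x\otimes1)\to x$. Hence $\|[\iota_m(x),y]\|\to0$ for all $x,y\in D$.

## 3. Automorphisms and projections

In this section we assume that $D^G$ is $K_1$-injective. The first lemma is an equivariant form of results of [TW, DW]; compare [Sz1]. We include a proof.

**Lemma 3.1.**

(a) For unital homomorphisms $\sigma,\sigma'\colon D\to D$ there is a continuous path $(u_t)_{t\ge0}$ in $U(D^G)$ with $u_0=1$ and $\operatorname{Ad}u_t\circ\sigma\to\sigma'$.

(b) $D\cong D^{\otimes\infty}$.

*Proof.* (a) Write $\approx$ for approximate equivalence by invariant unitaries, and put $\kappa=\varphi^{-1}\circ(1\otimes\mathrm{id})$. Then $1\otimes\mathrm{id}=\varphi\kappa\approx\kappa\otimes1$. Flipping gives $\mathrm{id}\otimes1\approx1\otimes\kappa$. Applying $\varphi^{-1}\otimes\mathrm{id}$ to $1\otimes\mathrm{id}\otimes1\approx1\otimes1\otimes\kappa$ gives $\kappa\otimes1\approx1\otimes\kappa$. Therefore
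$$\mathrm{id}\otimes1\approx1\otimes\mathrm{id}.\tag{1}$$
It follows that $\varphi\sigma\approx\sigma\otimes1\approx1\otimes\mathrm{id}\approx\sigma'\otimes1\approx\varphi\sigma'$. So there are $u_n\in U(D^G)$ with $\operatorname{Ad}u_n\circ\sigma\to\sigma'$.

Replace $u_n$ by $u_n\iota_m(u_n^*)$, with $m=m(n)$ so large that the convergence is preserved and the new unitary is close to $\pi_m(u_n\otimes u_n^*)$. The latter has trivial $K_1$-class by (1). We may thus assume that all $u_n$ lie in the identity component of $U(D^G)$. The unitaries $w_n=u_{n+1}u_n^*$ asymptotically commute with $\sigma'(D)$.

Let $F\subset D$ be finite and $\varepsilon>0$. By (1) there is an invariant unitary $s$ with $\|s(x\otimes1)s^*-1\otimes x\|<\varepsilon/4$ for $x\in F$. Put $s'=(\sigma'\otimes\mathrm{id})(s)$. For any path $w(t)$ from $1$ to $w_n$ in $U(D^G)$, the path
$$s'^*(w(t)\otimes1)s'$$
commutes with $\sigma'(F)\otimes1$ up to $\varepsilon/2$. It starts at $1$. Its endpoint is arbitrarily close to $w_n\otimes1$ for large $n$, because $s'\in\sigma'(D)\otimes D$.

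Apply $\pi_m$ with $m$ large and append a short path. For all large $n$, this joins $1$ to $w_n$ through invariant unitaries that commute with $\sigma'(F)$ up to $\varepsilon$. Let $F$ increase and $\varepsilon$ decrease as $n\to\infty$, multiply these paths by $u_n$ on the right, and concatenate them after a path from $1$ to $u_1$.

(b) Each inclusion $D^{\otimes n}\subset D^{\otimes(n+1)}$ is a pointwise limit of isomorphisms. Inductively choose finite sets $F_n\subset D^{\otimes n}$, with dense union, and isomorphisms $g_n\colon D^{\otimes n}\to D^{\otimes(n+1)}$ such that:

* $\|g_n(x)-x\|<2^{-n}$ for $x\in F_n$;
* $F_{n+1}\supset F_n\cup g_n(F_n)$;
* $F_n$ contains the images under $f_n=g_{n-1}\cdots g_1$ of the first $n$ terms of a dense sequence in $D$.

Then $f_n$ converges pointwise to an embedding whose range comes within $2^{1-n}$ of every element of $F_n$. This embedding is onto. ∎

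In particular $j=\mathrm{id}\otimes1\colon D\to D\otimes D$ is homotopic both to an isomorphism and to $1\otimes\mathrm{id}$. The ring structure of $K_0^G(D)$ is defined by $j_*(xy)=x\boxtimes y$, where $\boxtimes$ is the external product.

Let $D'$ be a unital $G$-algebra with $D\otimes D'\cong D$. Put $A'=D'\otimes\mathbb K$ and $q'=1\otimes e$.

**Lemma 3.2.** There is a point-norm continuous path of embeddings $\psi_t\colon A\to A\otimes A'$, $t\in[0,1]$, such that $\psi_0(a)=a\otimes q'$, $\psi_t(q)=q\otimes q'$ for all $t$, and $\psi_t$ is an isomorphism for $0<t<1$. If $D'=D$, we can also arrange that $\psi_1(a)=q\otimes a$.

*Proof.* By Lemma 3.1(a), any two unital homomorphisms $D\to D\otimes D'$ are joined by a path that consists of isomorphisms at interior times.

Likewise, any two equivariant isometries $\mathcal H\to\mathcal H\otimes\mathcal H$ sending $\xi_0$ to $\xi_0\otimes\xi_0$ are joined by a strongly continuous path of such isometries that are unitary at interior times. Indeed, by the isotypic decomposition of $\xi_0^\perp$, it suffices to write an isometry $T$ of $\ell^2$ as the strong limit of a unitary path starting at $1$. Choose unitaries $T_n$ that agree with $T$ on the first $n$ basis vectors, with $T_0=1$. Then join $T_n$ to $T_{n+1}$ through unitaries that agree with $T$ on those $n$ vectors.

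Now tensor the path of homomorphisms with conjugation by the path of isometries. ∎

Call a projection $p\in A^G$ *invertible* if $p\otimes p'\sim q\otimes q$ in $(A\otimes A)^G$ for some projection $p'\in A^G$. Since these fixed-point algebras are stable, equivalence and homotopy of projections agree.

**Proposition 3.3.**

(a) The map $\operatorname{Aut}(A)^G\to\operatorname{Aut}(A\otimes A')^G$, $\beta\mapsto\beta\otimes\mathrm{id}$, is a homotopy equivalence.

(b) The map $\beta\mapsto\beta(q)$ is a weak equivalence from $\operatorname{Aut}(A)^G$ onto the space of invertible projections in $A^G$.

(c) For $\beta\in\operatorname{Aut}(A)^G$, the automorphism $\beta\otimes\beta^{-1}$ lies in the identity component of $\operatorname{Aut}(A\otimes A)^G$.

*Proof.* As in [DP1, EP], define $\Theta(\beta,t)$ by
$$\psi_t\circ\Theta(\beta,t)=(\beta\otimes\mathrm{id})\circ\psi_t .$$
This makes sense for $t<1$, with $\Theta(\beta,0)=\beta$. If $D'=D$ and $\beta(q)=q$, it also makes sense for $t=1$, with $\Theta(\beta,1)=\mathrm{id}$. On either domain $\Theta$ is continuous, because
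$$\|\Theta(\beta,t)a-\Theta(\beta_0,t_0)a\|=\|(\beta\otimes\mathrm{id})\psi_t(a)-\psi_t(\Theta(\beta_0,t_0)a)\|.$$
Restricting to $t\in[0,\frac12]$ proves (a). We also see that the stabiliser of $q$ in $\operatorname{Aut}(A)^G$ is contractible.

Nearby projections in $A^G$ are conjugate by a unitary in the unitisation that depends continuously on them. Hence $\beta\mapsto\beta(q)$ is a principal bundle for this stabiliser, over a union of components of the space of projections. For (b) it remains to identify the image.

Lemma 3.2 gives $p\otimes q\sim q\otimes p$ for every projection $p\in A^G$. Hence
$$\beta(q)\otimes\beta^{-1}(q)=(\beta\otimes\mathrm{id})(q\otimes\beta^{-1}q)\sim(\beta\otimes\mathrm{id})(\beta^{-1}q\otimes q)=q\otimes q .$$
So $\beta(q)$ is invertible. The same formula, together with the principal bundle for $A\otimes A$, proves (c).

Conversely, suppose $p\otimes p'\sim q\otimes q$. Put $B=pAp$ and $B'=p'Ap'$. Then $B\otimes B'\cong D\otimes D\cong D$. Since $p\otimes q$ is homotopic to $\psi_{1/2}(p)$, we also have $B\otimes D\cong B$. By Lemma 3.1(b),
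$$B\cong B\otimes D\cong B\otimes(B'\otimes B)^{\otimes\infty}\cong(B\otimes B')^{\otimes\infty}\cong D .$$

As $A$ is simple, $A=\mathbb K_B(Ap)$. Moreover $Ap\cong\mathcal H\otimes M$ for the full, countably generated Hilbert $B$-module $M=qAp$. By [MP] there is a non-equivariant unitary $W\colon\ell^2\otimes M\to\ell^2\otimes B$. The formula $(\widetilde Wf)(g)=gWg^{-1}f(g)$ turns it into an equivariant unitary $\mathcal H\otimes M\to\mathcal H\otimes B$. Thus
$$A\cong B\otimes\mathbb K\cong D\otimes\mathbb K=A.$$
The projection $p$ is the rank-one operator of the invariant unit vector $p\in Ap$. Any two rank-one operators of invariant unit vectors are equivalent by an invariant partial isometry. So this automorphism of $A$ sends $p$ to a projection equivalent to $q$. Therefore $p$ lies in the image. ∎

## 4. Fixed-point algebras

**Lemma 4.1.** If the action is saturated, then $A^H$ is simple for every $H\le G$.

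*Proof.* The algebra $A^G$ contains an approximate unit of $A$, so $q$ is also full in $A^H$. It therefore suffices to show that $D^H=qA^Hq$ is simple. Let $a\in D^H$ be positive and nonzero.

Since $D$ is simple, there are finitely many $H$-finite elements $x_i$ with $\sum x_i^*ax_i$ invertible. They generate a finite-dimensional representation $F\subset D$. Choose an invariant inner product on $F$ and an orthonormal basis $(y_k)$, and put $W=F^*$. The vector $y=\sum y_k\otimes y_k^\vee$ in the Hilbert module $D\otimes W$ is invariant. The element $\langle y,ay\rangle=\sum y_k^*ay_k$ dominates a positive multiple of $\sum x_i^*ax_i$, so it is invertible.

Embed $W$ in $\mathcal H$, with projection $e_W$. By fullness, $1\otimes e_W$ is subequivalent in $A^H$ to a finite sum of copies of $q$. This gives an $H$-equivariant isometry of Hilbert modules $z\colon W\otimes D\to D^n$. The components $w_1,\dots,w_n$ of $(\mathrm{id}_D\otimes z)(y\otimes1)$ lie in $(D\otimes D)^H$, and
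$$\sum_i w_i^*(a\otimes1)w_i=\langle y,ay\rangle\otimes1 .$$
Thus $\sum_i\pi_m(w_i)^*a\,\pi_m(w_i)\to\langle y,ay\rangle$. So the ideal of $D^H$ generated by $a$ contains an invertible element. ∎

**Lemma 4.2.** Let $G$ be finite and let the action be faithful.

(a) $A^G$ is simple and $\mathcal Z$-stable.

(b) If $D$ is purely infinite, every unit of $K_0^G(D)$ is positive.

(c) If $D$ has the tracial state $\tau$, then $\rho=(\tau\otimes\operatorname{Tr})_*\colon K_0^G(D)\to\mathbb R$ is a unital ring homomorphism. A unit $x$ is positive if and only if $\rho(x)>0$.

*Proof.* (a) If $\gamma_g=\operatorname{Ad}u$, then $\|\gamma_g(x)-x\|=\|[u,\iota_m(x)]\|\to0$ for all $x$, so $g=1$. Now apply (Q5) and (Q2).

(b) The algebra $D\rtimes G$ contains $D$ unitally, so it has no tracial state. Apply (Q4).

(c) We first show that $D\rtimes G$ has only one tracial state. Let $\omega$ be one, let $g\neq1$, and let $\lambda_g$ be the canonical unitary. In the GNS von Neumann algebra of $\omega$, let $w$ be the image of $\lambda_g$ under the trace-preserving expectation onto $D''$. Then $wx=\gamma_g(x)w$ and $\|[\iota_m(x),w]\|_2\to0$ for all $x\in D$.

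The second property shows that the left ideal
$$\{y\in D:\|\iota_m(y)w\|_2\to0\}$$
is two-sided. The two properties together show that it contains every $x-\gamma_g(x)$. By faithfulness and simplicity it contains $1$. Hence $w=0$, and $\omega(x\lambda_g)=0$ for all $x\in D$. Since $\omega|_D=\tau$, this determines $\omega$.

So the restriction of $\tau\otimes\operatorname{Tr}$ is, up to a scalar, the only trace on $A^G$. The map $\rho$ is multiplicative because $\tau\otimes\tau$ is the trace of $D\otimes D$. Thus $\rho(x^{-1})=\rho(x)^{-1}$ for a unit $x$, and (Q4) finishes the proof. ∎

## 5. Comparison with K-theory at each finite H-set

Let $\mathcal I$ be the category of finite sets and injections. A *commutative $\mathcal I$-$G$-monoid* is a functor $X$ from $\mathcal I$ to $G$-spaces with natural equivariant products $X(S)\times X(T)\to X(S\sqcup T)$ that are associative, commutative and unital. If $S$ is an $H$-set, then $X(S)^H$ refers to the diagonal action.

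We use the two examples from [DP2, BP]:
$$\mathcal A(S)=\operatorname{Aut}(A^{\otimes S}),\qquad \mathcal Y(S)=\Omega^SKU^D(S)=\hom_{\rm gr}(\widehat{\mathcal S},\mathcal C_S\otimes A^{\otimes S}).$$
Here $KU^D(S)=\hom_{\rm gr}(\widehat{\mathcal S},\mathbb C\ell_S\otimes A^{\otimes S})$.

In $\mathcal A$, the product is the tensor product and the structure maps tensor with the identity. In $\mathcal Y$, the product is $y\cdot y'=(y\hat\otimes y')\circ\Delta$, where $\Delta$ is the comultiplication of $\widehat{\mathcal S}$. For a projection $p\in A^{\otimes S}$ put $\Psi_S(p)=\eta_S\otimes p$. Then
$$\Psi_S(p)\cdot\Psi_T(p')=\Psi_{S\sqcup T}(p\otimes p').\tag{2}$$
The structure map $\mathcal Y(S)\to\mathcal Y(S\sqcup T)$ is multiplication by $\Psi_T(q^{\otimes T})$. By (2), the maps
$$\theta_S(\beta)=\Psi_S(\beta(q^{\otimes S}))$$
form a morphism $\mathcal A\to\mathcal Y$ of commutative $\mathcal I$-$G$-monoids.

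**Lemma 5.1.** Let $S$ be a nonempty finite $H$-set. For finite CW complexes $P$ with trivial action there are natural bijections
$$[P,\mathcal Y(S)^H]\cong K_0^H(C(P)\otimes D^{\otimes S}).$$
They send $\Psi_S\circ p$ to $[p]$ for every family $p$ of invariant projections. Products correspond to external products, and structure maps to the maps induced by unital inclusions. Subtracting the class of the base point gives $\pi_k\mathcal Y(S)^H\cong K_k^H(D^{\otimes S})$ for $k\ge1$, at every base point.

All of this holds for any unital separable $G$-algebra in place of $D$, naturally in that algebra.

*Proof.* Put $B=\mathcal C_S\otimes A^{\otimes S}\otimes C(P)$. A unit vector in $(\mathbb R^S)^H$ gives an odd, invariant, self-adjoint unitary multiplier $\epsilon$ of $B$. Conjugation by $\operatorname{diag}(1,\epsilon)$ identifies $B\hat\otimes\widehat{\mathbb K}$ with $B\otimes M_2\otimes\mathbb K$, where the last two factors are trivially graded. The corner embedding of $B$ into this algebra is homotopic to an isomorphism, by the Hilbert space argument of Lemma 3.2. So (Q6) gives
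$$[P,\mathcal Y(S)^H]\cong KK^H(\mathbb C,B)\cong K_0^H(C(P)\otimes D^{\otimes S}),$$
and $\eta_S\otimes p$ corresponds to $[p]$.

Classes of projections generate the last group, and the product of $\mathcal Y$ is biadditive for direct sum. So (2) identifies the products and the structure maps.

Finally, $\mathcal Y(S)^H$ is a grouplike Hopf space under direct sum, so its components are simple spaces. Based homotopy classes of spheres are therefore the free classes with the prescribed value at the base point. ∎

**Proposition 5.2.** Suppose $C=(A^{\otimes S})^H$ is simple and $\mathcal Z$-stable. Then $\theta_S\colon\mathcal A(S)^H\to\mathcal Y(S)^H$ is a weak equivalence onto the components given by the positive units of $K_0^H(D^{\otimes S})$.

*Proof.* The corner $(D^{\otimes S})^H$ is $K_1$-injective by (Q1) and (Q3). By Proposition 3.3(b), it suffices to consider $\Psi_S$ on the space of invertible projections in $C$.

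*Components.* An invertible projection is nonzero and represents a positive unit. By (Q4), $\Psi_S$ is injective on the components of the space of invertible projections. Conversely, let $x$ be a positive unit. Represent $x$ and $x^{-1}$ by nonzero projections $p$ and $p'$; if the ring is zero, take both to be $q^{\otimes S}$. Then $p\otimes p'$ and $q^{\otimes S}\otimes q^{\otimes S}$ are nonzero projections with the same class in $(A^{\otimes S}\otimes A^{\otimes S})^H\cong C$. They are equivalent by (Q4), so $p$ is invertible.

*Higher homotopy groups.* Let $p\in C$ be a nonzero projection. The map $v\mapsto vv^*$ makes $\{v\in C:v^*v=p\}$ a principal $U(pCp)$-bundle over the component of $p$. Its total space is contractible because $C$ is stable. For $k\ge1$ we get
$$\pi_k(\operatorname{Proj}(C),p)\cong\pi_{k-1}U(pCp)\cong K_1(C_0(\mathbb R^{k-1})\otimes pCp)\cong K_0(C_0(\mathbb R^k)\otimes C).$$
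The second isomorphism is (Q3). The third uses suspension and the fullness of $p$. The first sends a family $f$ of projections over the $k$-sphere to its clutching function. By the clutching description of the suspension isomorphism, the composite is $f\mapsto[f]-[p]$, up to sign. By Lemma 5.1, this is the map induced by $\Psi_S$. ∎

**Remark 5.3.** Without any hypothesis, the component of $q$ in $\operatorname{Proj}(A^H)$ lies in the ideal generated by $q$. That ideal has $D^H$ as a full corner. So the image of $\pi_2(\operatorname{Aut}(A)^H,\mathrm{id})\to K_0^H(D)$ is contained in the image of $K_0(D^H)$.

## 6. From $\mathcal I$-monoids to spectra

The following construction is a variant of Schlichtkrull's [Sch]. It uses disjoint supports, as in the work of Schwede [Sw2] and Lenz [Le].

Let $U$ be one of two $G$-sets:

* in the *naive case*, $U=\mathbb N$ with the trivial action;
* in the *genuine case*, $G$ is finite and $U=L\times\mathbb N$.

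In the genuine case every finite $H$-set embeds in $U$, for every $H\le G$.

For a finite set $N$, let $\mathcal I_U(N)$ be the category whose objects are families $(S_i)_{i\in N}$ of pairwise disjoint finite subsets of $U$. Its morphisms are families of injections. The group $G$ acts by translation on objects and by conjugation on morphisms. For a commutative $\mathcal I$-$G$-monoid $X$, define the Bousfield–Kan homotopy colimit
$$\Gamma_UX(N_+)=\operatorname*{hocolim}_{(S_i)\in\mathcal I_U(N)}\ \prod_{i\in N}X(S_i).$$
An element $g$ acts on the index category, and on the values by $x\mapsto X(g|_S)(gx)\in X(gS)$.

A based map $f\colon N_+\to N'_+$ sends $(S_i)$ to $(\bigcup_{f(i)=j}S_i)_{j\in N'}$. It multiplies the corresponding coordinates and discards those over the base point. This is strictly functorial, and $\Gamma_UX(\emptyset_+)$ is a point. So $\Gamma_UX$ is a $\Gamma$-$G$-space.

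For $U=\mathbb N$, send a family $(S_i)$ to the functor $J\mapsto\bigcup_{i\in J}S_i$ on subsets of $N$. This is an equivalence with the index category used in [BP, §2.1], and it is compatible with based maps. So $\Gamma_{\mathbb N}X$ is equivalent to their $H_{\mathcal I}X$.

Fixed points commute with realisation. Hence, for a finite $H$-set $N$ (with trivial action in the naive case),
$$\Gamma_UX(N_+)^H=\operatorname*{hocolim}_{\mathcal I_U(N)^H}\Big(\prod_i X(S_i)\Big)^H.\tag{3}$$

**Lemma 6.1.** $\Gamma_UX$ is naively special in the naive case and special in the genuine case.

*Proof.* The Segal map is induced by the full inclusion $\mathcal I_U(N)\subset\mathcal I_U(1)^N$. An $H$-fixed object of the larger category is a family with $hS_i=S_{hi}$. Its abstract disjoint union is a finite $H$-set, with trivial action in the naive case, so it embeds equivariantly in $U$. The inclusion is therefore an equivalence on $H$-fixed categories. Apply (3). ∎

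The next lemma is a form of Bökstedt's approximation lemma.

**Lemma 6.2.** Let $S_0\subset U$ be finite and $H$-invariant. Suppose $X(S)^H\to X(T)^H$ is a weak equivalence for every morphism $S\to T$ of $\mathcal I_U(1)^H$ such that $S_0$ embeds equivariantly in $S$. Then $X(S_0)^H\to\Gamma_UX(1_+)^H$ is a weak equivalence.

*Proof.* Replace $\mathcal I_U(1)^H$ by an equivalent small category $\mathcal J$ of finite $H$-sets that is closed under disjoint union. Let $\mathcal J_0$ be the full subcategory of sets into which $S_0$ embeds. The functor $Q(S)=S\sqcup S_0$ maps $\mathcal J$ to $\mathcal J_0$.

The natural maps $S\to Q(S)$ show that $Q$ induces a homotopy inverse to $\operatorname{hocolim}_{\mathcal J_0}X(-)^H\to\operatorname{hocolim}_{\mathcal J}X(-)^H$. The zigzag $S\to Q(S)\leftarrow S_0$ shows that $\mathcal J_0$ has contractible nerve. Finally, for a diagram of weak equivalences over a contractible category, each value maps to the homotopy colimit by a weak equivalence. ∎

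Under this equivalence, the product of two homotopy classes of maps to $X(S_0)^H$ is the class whose image in $X(S_0\sqcup S_0)^H$ is their external product.

To extract units we use the homotopy fibre of the multiplication, as in [Sw1, §2.5]. For a special or naively special $F$, put
$$F^\times(N_+)=\operatorname{hofib}\big(F((N\sqcup N)_+)\xrightarrow{\ \mathrm{fold}\ }F(N_+)\big).$$
Projection to the first copy of $N$ gives a natural map $F^\times\to F$.

**Lemma 6.3.** $F^\times$ is grouplike, and it is special in the same sense as $F$. The map $F^\times(1_+)^H\to F(1_+)^H$ is a weak equivalence onto the invertible components.

*Proof.* Homotopy fibres commute with products and fixed points, which gives specialness. Put $M=F(1_+)^H$. Then $F^\times(1_+)^H$ is equivalent to the homotopy fibre of the product $M\times M\to M$ over $1$. The homotopy fibre of its first projection over $x\in M$ is the homotopy fibre of $x\cdot(-)\colon M\to M$ over $1$. This is weakly contractible if $[x]$ is invertible, and empty otherwise. The remaining claims follow. ∎

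In the naive case, $(\Gamma_U\mathcal Y)^\times$ agrees with the $\Gamma$-$G$-space of units in [BP]. To see this, apply $(-)^\times$ to their inclusion of unit components and use Lemma 6.3.

## 7. Proofs of Theorems A and B

Assume that $D^H$ is $K_1$-injective for all $H\le G$. This holds in every case of Theorems A and B: either (Q2) and (Q3) apply, or $D^H$ is an AF algebra. For finite $G$, the same then holds for every $(D^{\otimes S})^H$, by Lemma 2.1, (Q2) and (Q3).

Let $S_0$ be a point in the naive case, and let $S_0=L$ in the genuine case. In both cases $S_0$ contains a copy of every $H$-orbit $O$ of $U$. If $S_0$ embeds in $S$, then $D^{\otimes O}$ is a self-absorbing tensor factor of $D^{\otimes S}$, and hence
$$D^{\otimes S}\otimes D^{\otimes O}\cong D^{\otimes S}.$$
Proposition 3.3(a) therefore verifies the hypothesis of Lemma 6.2 for $\mathcal A$. Lemmas 3.1(a) and 5.1 verify it for $\mathcal Y$. We obtain weak $G$-equivalences, compatible with $\theta$,
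$$\mathcal A(S_0)\simeq\Gamma_U\mathcal A(1_+),\qquad\mathcal Y(S_0)\simeq\Gamma_U\mathcal Y(1_+).\tag{4}$$
By Proposition 3.3(c), $\Gamma_U\mathcal A$ is grouplike. By Lemma 5.1, $\pi_0\Gamma_U\mathcal Y(1_+)^H$ is the multiplicative monoid of $K_0^H(D^{\otimes S_0})$.

Apply (Q7) to
$$\Gamma_U\mathcal A\xleftarrow{\ \simeq\ }(\Gamma_U\mathcal A)^\times\longrightarrow(\Gamma_U\mathcal Y)^\times .$$
This defines $\theta\colon aut(D\otimes\mathbb K)\to gl_1(KU^D)$ in the naive case, and $\boldsymbol\theta\colon\mathbf{aut}(D\otimes\mathbb K)\to\mathbf{gl}_1(KU^D)$ in the genuine case. By (4) and Lemma 6.3, the induced map of $H$-fixed infinite loop spaces is $\theta_{S_0}$, from $\mathcal A(S_0)^H$ to the unit components of $\mathcal Y(S_0)^H$.

### Proof of Theorem A

(1) Every $A^H$ is simple by Lemma 4.1 and $\mathcal Z$-stable by (Q2). Apply Proposition 5.2 with $S$ a point.

(2) If the action is faithful, apply Lemma 4.2(a) and Proposition 5.2 to each subgroup.

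Otherwise, choose a nontrivial cyclic subgroup $H$ that acts trivially. Then
$$A^H\cong\bigoplus_{\lambda\in\widehat H}D\otimes\mathbb K(\ell^2),$$
and $q$ lies in the summand of the trivial character. If $K_0(D)\ne0$, Remark 5.3 shows that $\theta$ is not surjective on $\pi_2^H$.

If $K_0(D)=0$, then $\pi_0^Hgl_1(KU^D)$ is trivial. Let $e_\lambda$ be the projection onto a line in $\mathcal H$ with nontrivial character $\lambda$. Then $1\otimes e_\lambda$ is invertible, with inverse $1\otimes e_{\bar\lambda}$, and it is not equivalent to $q$. By Proposition 3.3(b), $\theta$ is not injective on $\pi_0^H$.

(3) The action is faithful exactly when $V$ is projectively faithful. So the finite case follows from (2).

If $G$ is infinite, it contains a circle subgroup $\mathbb T$. For any $H$, continuity of $K$-theory gives
$$K_0^H(D)=R(H)[V^{-1}],\qquad K_1^H(D)=0.\tag{5}$$
Here the projection onto a subrepresentation $W\subset V^{\otimes k}$ has class $[W]/[V]^k$.

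Write $R(\mathbb T)=\mathbb Z[t^{\pm1}]$. The classes $[W]/[V]^k$ generate the image of $K_0(D^{\mathbb T})$. As rational functions of $t\in(0,\infty)$, they take values in $[0,1]$. So the unbounded function $t$ is not in that image. By Remark 5.3, $\theta$ is not surjective on $\pi_2^{\mathbb T}$. ∎

### Proof of Theorem B

(1) The commutative $\mathcal I$-$G$-monoid $\mathcal A^\sharp(S)=\mathcal A(L\times S)$ is the one associated with $A^{\otimes L}\cong D^\sharp\otimes\mathbb K$. The functors $(S_i)\mapsto(L\times S_i)$ give a map $\Gamma_{\mathbb N}\mathcal A^\sharp\to\Gamma_{L\times\mathbb N}\mathcal A$. By (4), it is a weak $G$-equivalence at $1_+$. It therefore induces an equivalence of naive spectra.

(2) The action on $D^\sharp$ is faithful by Lemma 2.1. So Lemma 4.2(a) and Proposition 5.2 apply with $S=L$, for every $H\le G$. Thus $\boldsymbol\theta$ is bijective on $\pi_k^H$ for $k\ge1$, and it is injective on $\pi_0^H$ with image the positive units.

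Since $\boldsymbol\theta$ is a map of genuine spectra, this image is a sub-Mackey functor. Let $\underline Q$ be the quotient. By definition, $\mathbf{gl}_1(KU^D)_+$ is the fibre of the canonical map from $\mathbf{gl}_1(KU^D)$ to the Eilenberg–Mac Lane spectrum of $\underline Q$. The computation of homotopy groups shows that this map is the cofibre of $\boldsymbol\theta$. This proves the equivalence.

(3) As $C^*$-algebras, $D^\sharp\cong D$. If $D$ is purely infinite, then $\underline Q=0$ by Lemma 4.2(b).

Otherwise Lemma 4.2(c) shows that each value of $\underline Q$ is $\mathbb Z/2$, generated by the unit $-1$. Restrictions and conjugations preserve $-1$. The double coset formula then forces each transfer to be multiplication by the index. So $\underline Q$ is the constant Mackey functor $\mathbb Z/2$.

(4) The natural map is induced by the inclusion $G/G\times\mathbb N\subset L\times\mathbb N$. By (4), on infinite loop spaces it is $\mathcal A(G/G)\to\mathcal A(L)$. By Proposition 5.2 and Lemma 5.1, it induces $K_k^H(D)\to K_k^H(D^\sharp)$ on $\pi_k^H$ for $k\ge1$. On $\pi_0^H$ it induces the corresponding map of positive units.

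Taking $k=1,2$ proves necessity. Conversely, suppose the maps on $K$-theory are bijective. The ring isomorphism on $K_0^H$ preserves $\rho$ in the stably finite case. So in both cases it identifies the positive units, by Lemma 4.2. This proves sufficiency.

In this situation $\mathcal Y(G/G)\to\mathcal Y(L)$ is also a weak $G$-equivalence. Hence $\theta$ underlies $\boldsymbol\theta$. ∎

### Proof of the Corollary

Let $D=\mathcal O_\infty^{\otimes G}$. It is strongly self-absorbing and its action is faithful, by Lemma 2.1.

The unit map $\mathbb C\to\mathcal O_\infty$ is a $KK$-equivalence. Tensor powers over finite $H$-sets take $KK$-equivalences to $KK^H$-equivalences; this is [CEKN, Lemma 2.4], which follows Izumi and Szabó. So $\mathbb C\to D^{\otimes S}$ is a $KK^H$-equivalence for every finite $H$-set $S$.

Lemma 5.1, formula (3) and Lemma 6.3 now give $\mathbf{gl}_1(KU^{\mathbb C})\simeq\mathbf{gl}_1(KU^D)$. Parts (3) and (4) of Theorem B finish the proof. ∎

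## 8. Proof of Theorem C

(1) We have $D^\sharp=\operatorname{End}(V^{\otimes L})^{\otimes\infty}$, and $V$ is a tensor factor of $V^{\otimes L}$. By (5), the map $K_0^H(D)\to K_0^H(D^\sharp)$ is localisation at $V^{\otimes L}$. It is bijective for all $H$ exactly when $V^{\otimes L}$ is a unit of $R(G)[V^{-1}]$.

Let $\zeta$ be a primitive $|G|$-th root of unity. Characters give an injective integral ring extension
$$R(G)[V^{-1}]\subset\prod_{g\in G}\mathbb Z[\zeta][\chi(g)^{-1}],$$
where a factor is the zero ring if $\chi(g)=0$. In an integral extension, an element of the subring is a unit exactly when it is a unit of the larger ring.

The character of $V^{\otimes L}$ at $g$ is $\prod_c\chi(g^{|c|})$, where $c$ runs over the cycles of $g$ on $L$. Every cycle length divides the order of $g$. Every divisor $k$ of that order occurs as a cycle length, in $G/\langle g^k\rangle$. So $V^{\otimes L}$ is a unit exactly when each such $\chi(g^k)$ is a unit of $\mathbb Z[\zeta][\chi(g)^{-1}]$. This is the stated condition.

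(2) That localisation can destroy multiplicative norms is an observation of McClure [Mc] and Hill–Hopkins [HH]. Here we rule out every possible transfer on the spectrum of units, whether or not it comes from a norm.

For a commutative ring $\Lambda$, consider the multiplicative group
$$M(\Lambda)=1+u\Lambda[u]/(u^{p+1}).$$
We have $K^0(\mathbb{CP}^p)=\mathbb Z[u]/(u^{p+1})$. By Theorem A, Lemma 5.1 and (5), the reduced zeroth cohomology of $\mathbb{CP}^p$ with coefficients in the spectrum $aut(D\otimes\mathbb K)^H$ is $M(R(H)[V^{-1}])$. For $H=1$ this is $M(\mathbb Z[1/d])$. The group $G$ acts trivially on it, because $G$ fixes $[q]\in K_0(A)=\mathbb Z[1/d]$.

Suppose a genuine refinement exists, and put $H=\langle g\rangle$. Its transfer is a homomorphism
$$\operatorname{tr}\colon M(\mathbb Z[1/d])\to M(R(H)[V^{-1}]),$$
and the double coset formula gives $\operatorname{res}\operatorname{tr}(x)=x^p$.

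Let $\zeta_p$ be a primitive $p$-th root of unity. We have $\chi(g)\equiv d\pmod{1-\zeta_p}$ and $p\nmid d$, so $\chi(g)\ne0$. Put $\Lambda=\mathbb Z[\zeta_p][\chi(g)^{-1}]$, and let $\operatorname{ev}_g\colon R(H)[V^{-1}]\to\Lambda$ be evaluation of characters at $g$. By hypothesis $d$ is not a unit of $\Lambda$. So $d$ lies in a maximal ideal $\mathfrak l$, whose residue characteristic $\ell$ divides $d$.

The group $M(\mathbb Z[1/d])$ has a finite filtration with quotients $\mathbb Z[1/d]$, so it is $\ell$-divisible. Each $M(\Lambda/\mathfrak l^n)$ is a finite $\ell$-group, and $\bigcap_n\mathfrak l^n=0$. Hence every homomorphism $M(\mathbb Z[1/d])\to M(\Lambda)$ is trivial. In particular $\operatorname{ev}_g\operatorname{tr}(x)=1$ for all $x$.

Both $\mathbb Z[1/d]$ and $\Lambda$ map to $\mathbb F_p$, the latter by $\zeta_p\mapsto1$. The maps $\operatorname{res}$ and $\operatorname{ev}_g$ agree after this reduction. So $x^p$ reduces to $1$ in $M(\mathbb F_p)$ for every $x$. But
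$$(1+u)^p=1+u^p\ne1\quad\text{in }M(\mathbb F_p).$$
This contradiction completes the proof. ∎
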